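\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Lm{\mathbf{L}^-}
\def\Lp{\mathbf{L}^+}
\def\eps{\varepsilon}
\def\vm{\underline{v}}

\begin{document}

\title{What do patient players get when some are\\ infinitely more patient than others?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit of the set of perfect public equilibrium payoffs when the players' discount factors tend to one at arbitrary speeds. We treat repeated games and irreducible stochastic games with imperfect public monitoring. The limit was known for repeated games with fixed ratios of discount rates, and for stochastic games with a common discount factor.

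Along a subsequence, the players fall into tiers, each infinitely more patient than the previous one. Under a full-dimensionality condition, we show that equilibrium payoffs converge to a Cartesian product with one factor per tier, however fast the tiers separate. The factors are computed from the Fudenberg--Levine score by eliminating the tiers one at a time. The condition holds for all speeds as soon as the limit set under equal discounting has non-empty interior.

Under the usual rank conditions on signals, we obtain a folk theorem in closed form. The payoffs of a tier are restricted by the individual rationality of less patient players, and not by that of more patient ones.

\medskip
\noindent{\bf Key words:} repeated games, stochastic games, unequal discounting, folk theorem, singular perturbations.
\end{abstract}

\section{Introduction}

A central task of the theory of dynamic games is to describe the payoffs which patient players can sustain in equilibrium. When all of them share one discount factor, the answer is well established. The folk theorem of Fudenberg and Maskin \cite{FM} was extended to imperfect public monitoring by Fudenberg, Levine and Maskin \cite{FLM}. Fudenberg and Levine \cite{FL} computed the limit set of perfect public equilibrium payoffs whether or not the folk theorem holds, by means of a function of the welfare weights called the \emph{score}. For stochastic games, the corresponding results are due to Dutta \cite{Du}, Fudenberg and Yamamoto \cite{FY}, and H\"orner, Sugaya, Takahashi and Vieille \cite{HSTV}.

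\medskip
Lehrer and Pauzner \cite{LP} showed that the picture changes when discount factors differ. Players can then trade payoffs across time, and the limit depends on the ratio of their discount rates. They computed it for two players under perfect monitoring. Still under perfect monitoring, Gu\'eron, Lamadon and Thomas \cite{GLT} and Chen and Takahashi \cite{CT} proved folk theorems for more players, and Dasgupta and Ghosh \cite{DG} gave a nearly exact condition for a payoff to be sustainable at some vector of discount factors. The work closest to ours is that of Sugaya \cite{Su}. It characterises the limit set in repeated games with imperfect public monitoring and any number of players, when relative patience is held fixed.

\medskip
Fixing relative patience excludes a natural situation, in which a government or a large firm deals with partners who are patient, but far less so than itself. It also leaves unanswered the basic question: \emph{what is the equilibrium payoff set close to, when all we know is that every discount factor is close to one?} A fixed-ratio theorem does not answer it, since the patience it requires may depend on the ratios. To the best of our knowledge, the question has remained open under imperfect monitoring, and for stochastic games it has remained open even with fixed ratios.

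\medskip
We answer it for both classes of games, under a full-dimensionality condition. Along a subsequence, the players split into tiers. Discount rates are comparable within a tier, and negligible compared with those of the preceding tier. We find that
\begin{itemize}
\item[$(i)$] equilibrium payoffs converge to a product $W_1\times\dots\times W_m$, with one factor per tier. The limit depends only on the order of the tiers and on the ratios within each of them;
\item[$(ii)$] the factor $W_1$ of the least patient tier is determined by the score at welfare weights which vanish on all other tiers. This tier is then removed, the score is replaced by an \emph{effective score} for the remaining players, and the procedure is repeated;
\item[$(iii)$] under the standard rank conditions, each factor is an explicit set of sequentially individually rational payoffs.
\end{itemize}
No identifiability assumption is needed for $(i)$ and $(ii)$.

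\medskip
Our method is to work with support functions, on which unequal discounting acts as a linear drift of the welfare weights. This drift is already present in \cite{LP}, and the resulting first-order condition is, in substance, that of \cite{Su}. The device of absorbing a gap between discount rates into a modified reward, through a first-order equation for a conjugate function, is also used by Possama\"{\i} and Touzi \cite{PT} in a contracting problem. To construct equilibria, we combine the blocks of \cite{HSTV} with the quadratic estimate of Blackwell \cite{Bl}, in a way which is uniform in the ratios. To separate the tiers, we use correctors, in the spirit of the perturbed test function method of Evans \cite{Ev}. Two features require new arguments here. The score is only lower semicontinuous, and its jumps carry the individual rationality constraints. Moreover, the correctors must be assembled into a single convex function.

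\medskip
Section \ref{sec:model} describes the game and constructs the limit set, and Section \ref{sec:main} states our results. Section \ref{sec:red} reduces the game to a problem about convex sets. Sections \ref{sec:outer} and \ref{sec:inner} solve this problem by matching outer and inner bounds, and Section \ref{sec:folk} proves the folk theorem. Elementary facts on convex functions are collected in Appendix \ref{app}.

\medskip
\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\mathbb B$ for the closed unit ball and $(e_i)$ for the canonical basis. The support function of a non-empty compact convex set $V$ is $h_V(\mu):=\max_{v\in V}\mu\cdot v$, and its subdifferential $\partial h_V(\mu)$ is the set of maximisers. Sets converge in the Hausdorff distance $d_{\rm H}$. A \emph{rate matrix} is a diagonal matrix with positive diagonal entries.

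\section{The game and the candidate limit}\label{sec:model}

\subsection{States, signals and equilibria}

The sets $I$ of players, $S$ of states, $A_i$ of actions of player $i$, and $Y$ of public signals are finite. In state $s$, the action profile $a$ yields the expected payoff vector $g(s,a)\in\R^I$. A signal and a new state $(y,s')$ are then drawn from $\P(\cdot|s,a)$ and publicly observed. We extend $g$ and $\P$ to mixed profiles $\alpha$, and denote the corresponding expectation by $\E_{s,\alpha}$. A public randomisation device is available at the start of each period.

\begin{assumption}\label{ass:irr}
Every pure stationary strategy profile induces an irreducible Markov chain on $S$.
\end{assumption}

\noindent This assumption is in force throughout. It holds trivially for repeated games, where $S$ is a singleton.

\medskip
Player $i$ has a discount factor $\delta_i\in(0,1)$ and maximises the expectation of $(1-\delta_i)\sum_{n\ge0}\delta_i^ng_i(s_n,a_n)$. A \emph{perfect public equilibrium} is a profile of strategies which depend only on the public history, and which form a Nash equilibrium after every public history. We denote by $E(\delta,s)$ the set of its payoffs from the initial state $s$, and we introduce the rate matrix
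\[
D_\delta:={\rm diag}\big((1-\delta_i)/\delta_i\big)_{i\in I}.
\]
Let $v\in\R^I$, let $\alpha$ be a mixed profile, and let $x:Y\times S\to\R^I$. We call $(v,\alpha,x)$ \emph{enforceable at $s$} if, for all $i\in I$ and $a_i\in A_i$,
\begin{equation}\label{eq:enf}
v_i\ge g_i(s,a_i,\alpha_{-i})+\E_{s,a_i,\alpha_{-i}}[x_i],\quad\text{with equality when }\alpha_i(a_i)>0.
\end{equation}
This property is preserved if the same vector is added to $v$ and to $x$. With $w:=v+D_\delta x$, the inequality in \eqref{eq:enf} is equivalent to the usual one, $v_i\ge(1-\delta_i)g_i(s,a_i,\alpha_{-i})+\delta_i\E_{s,a_i,\alpha_{-i}}[w_i]$. We then say that $v$ is \emph{generated at $s$ with continuation payoffs $w$}.

\medskip
We use two standard results. First, a finite stochastic game with player-specific discount factors has a stationary equilibrium, see Fink \cite{Fi}. Second, equilibrium payoffs have the recursive structure of Abreu, Pearce and Stacchetti \cite{APS}, whose proof does not use equality of the discount factors:
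\begin{itemize}
\item[(R1)] $E(\delta,s)$ is non-empty, compact and convex, and each of its extreme points is generated at $s$ with continuation payoffs $w(y,s')\in E(\delta,s')$;
\item[(R2)] if $(Z_s)_{s\in S}$ are bounded sets, and each point of $Z_s$ is a convex combination of points generated at $s$ with continuation payoffs $w(y,s')\in Z_{s'}$, then $Z_s\subset E(\delta,s)$ for all $s$.
\end{itemize}

\subsection{The score}

For $\lambda\in\R^I$, a \emph{$\lambda$-plan} consists of $v\in\R^I$, $(\alpha_s,x_s)_{s\in S}$ and $\beta\in\R^S$, such that $(v,\alpha_s,x_s)$ is enforceable at $s$ for every $s$, and
\begin{equation}\label{eq:plan}
\lambda\cdot x_s(y,s')\le\beta_{s'}-\beta_s,\quad\text{for all }(s,y,s').
\end{equation}
The \emph{score of the game} and the associated convex set are
\[
k(\lambda):=\sup\{\lambda\cdot v:\text{$\lambda$-plans}\},\qquad Q:=\{v\in\R^I:\lambda\cdot v\le k(\lambda)\text{ for all }\lambda\}.
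\]
For repeated games this is the score of \cite{FL}. In general it is that of \cite{HSTV}, with their constraints along cycles of states written in terms of a potential $\beta$. These papers show that $Q$ is the limit of equilibrium payoffs under equal discounting, provided that it has non-empty interior.

\medskip
More generally, we call \emph{score} any real-valued, positively homogeneous function on a Euclidean space. Lemma \ref{lem:score} shows that $k$ is a lower semicontinuous score.

\subsection{Patience profiles}

\begin{definition}
A \emph{profile} consists of an ordered partition $I=I_1\cup\dots\cup I_m$ into tiers, and of rate matrices $R_j$ on $\R^{I_j}$. A sequence $(D^N)$ of rate matrices on $\R^I$ has this profile if there are $\eps_j^N>0$ such that, as $N\to\infty$,
\[
D^N_{I_j}/\eps^N_j\longrightarrow R_j\quad(j\le m),\qquad\eps^N_{j+1}/\eps^N_j\longrightarrow0\quad(j<m).
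\]
The profile of a sequence $(\delta^N)$ is that of $(D_{\delta^N})$.
\end{definition}

\noindent Thus $I_1$ is the least patient tier. A sequence has a profile exactly when all ratios of discount rates converge in $[0,\infty]$, so every sequence has a subsequence with a profile. Fixed relative patience corresponds to $m=1$.

\subsection{Admissible sets and the effective score}\label{sec:eff}

For a rate matrix $D$ and a finite convex function $\phi$, we define
\[
\Lm_D\phi(\mu):=\min_{v\in\partial\phi(\mu)}D\mu\cdot v,\qquad\Lp_D\phi(\mu):=\max_{v\in\partial\phi(\mu)}D\mu\cdot v.
\]
Recall that
\begin{equation}\label{eq:quot}
\Lm_D\phi(\mu)=\sup_{\theta>0}\frac{\phi(\mu)-\phi(\mu-\theta D\mu)}{\theta},
\end{equation}
where the quotient is non-increasing in $\theta$. In this subsection, $k$ is an arbitrary score.

\begin{definition}
A non-empty compact convex set $V$ is \emph{$(k,D)$-admissible} if $\Lm_Dh_V(\mu)\le k(D\mu)$ for all $\mu$. It is \emph{strictly} so if $\Lp_Dh_V(\mu)<k(D\mu)$ for all $\mu\neq0$.
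\end{definition}

\noindent By \eqref{eq:quot}, admissibility means that
\begin{equation}\label{eq:dpp}
h_V(\mu)\le\theta k(D\mu)+h_V(\mu-\theta D\mu),\quad\text{for all $\mu$ and all }\theta>0.
\end{equation}
Choosing $\mu=\pm e_i$ and $\theta=1/D_{ii}$ gives
\begin{equation}\label{eq:box}
V\subset\prod_i\big[-k(-e_i),k(e_i)\big].
\end{equation}
Moreover, \eqref{eq:dpp} is stable under suprema of support functions. Hence there is a largest admissible set $W(k,D)$, unless there is none, in which case we put $W(k,D):=\emptyset$. Admissibility is unchanged when $D$ is multiplied by a positive constant.

\medskip
Now let $I=J\cup J'$ be a partition, and write $\lambda=(p,q)\in\R^J\times\R^{J'}$. Let $R$ be a rate matrix on $\R^J$, and assume that $W:=W(k(\cdot,0),R)$ is non-empty.

\begin{definition}\label{def:corr}
A \emph{corrector at $q\in\R^{J'}$ with value $c$} is a convex function $\phi:\R^J\to\R$, all of whose subgradients lie in $W$, such that
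\begin{equation}\label{eq:corr}
\Lm_R\phi(\nu)+c\le k(R\nu,q),\quad\text{for all }\nu\in\R^J.
\end{equation}
The \emph{effective score} $k^R(q)$ is the supremum of the values of the correctors at $q$.
\end{definition}

\noindent Taking $\nu=0$ gives $k^R(q)\le k(0,q)$, and $\phi=h_W$ gives $k^R(0)=0$. The rescaling $\phi\mapsto t\phi(\cdot/t)$ shows that $k^R$ is positively homogeneous, and that $k^{tR}=k^R$ for $t>0$.

\medskip
Given a profile, we set $k_1:=k$ and define recursively
\begin{equation}\label{eq:rec}
W_j:=W\big(k_j(\cdot,0),R_j\big)\subset\R^{I_j},\qquad k_{j+1}:=k_j^{R_j},\qquad W_\infty:=W_1\times\dots\times W_m.
\end{equation}
Here $k_j$ is defined on $\R^{I_j}\times\R^{I_{j+1}\cup\dots\cup I_m}$, and $k_m(\cdot,0)$ stands for $k_m$. We call the profile \emph{regular} if, for each $j$, some set is strictly $(k_j(\cdot,0),R_j)$-admissible.

\section{Main results}\label{sec:main}

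\subsection{The limit set of equilibrium payoffs}

\begin{theorem}\label{th:main}
Let $k$ be the score of the game and $s\in S$. Let $(\delta^N)$ converge to $(1,\dots,1)$, with profile $(R_1,\dots,R_m)$.
\begin{itemize}
\item[$(i)$] The functions $k_j$ are real-valued and the sets $W_j$ are non-empty. Every limit point of $E(\delta^N,s)$ is contained in $W_\infty$.
\item[$(ii)$] If the profile is regular, then $E(\delta^N,s)\longrightarrow W_\infty$.
\item[$(iii)$] If $Q$ has non-empty interior, then every profile is regular. Moreover, with no restriction on the ratios of the discount rates,
\[
d_{\rm H}\big(E(\delta,s),W(k,D_\delta)\big)\longrightarrow0,\quad\text{as }\min_{i\in I}\delta_i\to1.
\]
\end{itemize}
\end{theorem}

\noindent The recursion simplifies when the members of a tier are equally patient, and in particular when a tier consists of one player.

\begin{proposition}\label{prop:scalar}
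In the setting of Section {\rm\ref{sec:eff}}, let $R$ be a multiple of the identity. Then
\[
W=\big\{u\in\R^J:p\cdot u\le k(p,0)\text{ for all }p\big\},\qquad k^R(q)=\sup_{u\in W}\inf_{p\in\R^J}\{k(p,q)-p\cdot u\}.
\]
If $k$ is lower semicontinuous, a strictly $(k(\cdot,0),R)$-admissible set exists if and only if $W$ has non-empty interior.
\end{proposition}

\begin{proof}
We may take $R={\rm Id}$. Then $\mathbf L_R^\pm h_V=h_V$, which gives the formula for $W$. If $\phi$ is a corrector and $u\in\partial\phi(0)$, monotonicity of $\partial\phi$ gives $\nu\cdot u\le\Lm_R\phi(\nu)$. So $\nu\mapsto\nu\cdot u$ is a corrector with the same value, which gives the formula for $k^R$. Finally, a strictly admissible set exists if and only if some $u$ satisfies $p\cdot u<k(p,0)$ on the unit sphere. By lower semicontinuity, this means that $u$ is interior to $W$.
\end{proof}

\begin{example}\label{ex:two}
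Take two players with $(1-\delta_2)/(1-\delta_1)\to0$, under arbitrary public monitoring. Then $W_\infty=[-k(-e_1),k(e_1)]\times[b^-,b^+]$, where
\[
b^+=\sup\{v_2:\lambda\cdot v\le k(\lambda)\text{ whenever }\lambda_2\ge0\},\qquad b^-=\inf\{v_2:\lambda\cdot v\le k(\lambda)\text{ whenever }\lambda_2\le0\}.
\]
Equilibrium payoffs converge to this rectangle whenever it has non-empty interior. By a diagonal argument, the same rectangle is approached if $\delta_2\to1$ first and $\delta_1\to1$ afterwards.
\end{example}

\begin{remark}
$(i)$ For repeated games and $m=1$, the characterisation is in substance that of {\rm\cite{Su}}, although we state the dimensionality hypothesis in our own form. What is new is the case $m\ge2$, the uniform statement in Theorem {\rm\ref{th:main}}.$(iii)$, and stochastic games with unequal discounting for every $m$.

\medskip
\noindent$(ii)$ Some dimensionality hypothesis is needed. Already for repeated games with equal discounting, the limit can be smaller than $Q$ when $Q$ has empty interior, see {\rm\cite{FLT}}. For profiles which are not regular we prove only the outer bound. Regularity is equivalent to $W_\infty$ having non-empty interior when every $R_j$ is a multiple of the identity. This condition also suffices under the rank conditions below, but we do not claim that it does in general.
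\end{remark}

\subsection{The folk theorem}

Let there be at least two players. By Assumption \ref{ass:irr}, the long-run average payoff of a stationary profile does not depend on the initial state, and is continuous in the profile. Let $F$ be the convex hull of the average payoffs of the pure stationary profiles. Let $\vm_i$ be the minmax of player $i$'s average payoff over stationary strategies. We impose the rank conditions familiar from \cite{FLM,HSTV}.

\begin{assumption}\label{ass:rank}
$(i)$ For every state $s$, pure profile $a$ and $i\ne j$, the vectors $\P(\cdot|s,a'_i,a_{-i})$, $a'_i\in A_i$, and $\P(\cdot|s,a'_j,a_{-j})$, $a'_j\in A_j$, span a space of dimension $|A_i|+|A_j|-1$.

\smallskip
\noindent$(ii)$ For each $i$, there is a stationary profile $\alpha^i$ in which the other players minmax $i$ and $i$ plays a best reply, such that for all $s$ and $j\ne i$, the vectors $\P(\cdot|s,a_j,\alpha^i_{s,-j})$, $a_j\in A_j$, are linearly independent.
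\end{assumption}

\noindent Let $J\subset I$, let $G\subset\R^J$ be compact and convex, and let $R$ be a rate matrix on $\R^J$. As in \cite{LP}, we consider the set of sequentially individually rational payoffs
\[
\Lambda(G,R):=\bigg\{v(0):\ v(t)=\int_t^\infty R\,{\rm e}^{-R(\tau-t)}\gamma(\tau)\,{\rm d}\tau\ge\vm_J\text{ for all }t\ge0,\ \ \gamma:\R_+\to G\text{ measurable}\bigg\}.
\]
If $R$ is a multiple of the identity, this is $\{v\in G:v\ge\vm_J\}$.

\begin{theorem}\label{th:folk}
Let Assumption {\rm\ref{ass:rank}} hold, and let $(\delta^N)$ converge to $(1,\dots,1)$ with profile $(R_1,\dots,R_m)$. Let $G_j$ be the projection on $\R^{I_j}$ of
\[
\big\{v\in F:v_i\ge\vm_i\text{ for all }i\in I_1\cup\dots\cup I_{j-1}\big\}.
\]
If the set $\Lambda(G_1,R_1)\times\dots\times\Lambda(G_m,R_m)$ has non-empty interior, then it is the limit of $E(\delta^N,s)$ for every $s\in S$.
\end{theorem}

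\begin{example}
Suppose that $I=\{1,\dots,n\}$, $F=\{v:v_i\ge-1\text{ for all }i,\ \sum_iv_i\le1\}$ and $\vm=0$. Under equal discounting, the limit is the simplex $\{v\ge0:\sum_iv_i\le1\}$. If $(1-\delta_{i+1})/(1-\delta_i)\to0$ for all $i<n$, the limit is the box $[0,n]\times[0,n-1]\times\dots\times[0,1]$.
\end{example}

\section{Reduction to a problem on convex sets}\label{sec:red}

This section shows that equilibrium payoff sets are nearly admissible, and that sets which are admissible with some slack consist of equilibrium payoffs. Both statements are uniform in the ratios of the discount rates.

\begin{proposition}\label{prop:nec}
A $\lambda$-plan exists for every $\lambda$. Moreover, there is a constant $C$ such that, for all $\delta$, $s$, $\lambda$ and $\Theta>0$, the support function $h_s$ of $E(\delta,s)$ satisfies, with $D:=D_\delta$,
\[
\frac{h_s(D^{-1}\lambda)-h_s(D^{-1}\lambda-\Theta\lambda)}{\Theta}\le k(\lambda)+C\Big(\frac2\Theta+\|D\|\Big)|\lambda|.
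\]
\end{proposition}

\begin{proof}
\emph{Step $1$.} We first compare the initial states. Fix $s$. Starting from $\{s\}$, add successively the states from which the current set is reached in one step with positive probability under every pure action profile. By Assumption \ref{ass:irr}, this exhausts $S$. Hence the hitting time $\tau$ of $s$ has expectation at most some constant $\bar\tau$, whatever the strategies and the initial state.

Let $v\in E(\delta,s)$. Consider the game in which $s$ is made absorbing, with payoff $v$. Play a stationary equilibrium of this game until $\tau$, and then an equilibrium of the original game with payoff $v$. By the one-shot deviation principle, this is a perfect public equilibrium from any initial state. Its payoff $v'$ satisfies
\[
|v'_i-v_i|\le2\max|g_i|\;\E[1-\delta_i^\tau]\le2\bar\tau\max|g_i|\;D_{ii}.
\]
Therefore, for a constant $C$ which depends only on the game,
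\begin{equation}\label{eq:states}
|h_s(\mu)-h_{s'}(\mu)|\le C|D\mu|,\quad\text{for all }s,s',\mu.
\end{equation}

\noindent\emph{Step $2$.} Let $\mu:=D^{-1}\lambda$. For each $s$, choose an extreme point $v_s$ of $E(\delta,s)$ which maximises $\mu\cdot v$. By (R1), some $(v_s,\alpha_s,x_s)$ is enforceable at $s$, with $v_s+Dx_s(y,s')\in E(\delta,s')$. Hence
\[
\lambda\cdot x_s(y,s')\le h_{s'}(\mu)-h_s(\mu).
\]
Let $r$ be a state which minimises $\lambda\cdot v_s$. Then $v_r$, $(\alpha_s,x_s+v_r-v_s)_{s\in S}$ and $\beta_s:=h_s(\mu)$ form a $\lambda$-plan. Consequently
\[
h_r(\mu)-h_r(\mu-\Theta\lambda)\le\Theta\lambda\cdot v_r\le\Theta k(\lambda).
\]
We conclude by applying \eqref{eq:states} at $\mu$ and at $\mu-\Theta\lambda$.
\end{proof}

\begin{lemma}\label{lem:score}
The function $k$ is a lower semicontinuous score, and $k\le h_F$. If $\ell$ is a continuous score with $\ell<k$ on the unit sphere, there are $\eta,C>0$ with the following property: for every unit vector $\lambda$, some $\lambda$-plan $(u,\alpha,x,\beta)$ satisfies $\lambda\cdot u\ge\ell(\lambda)+\eta$, and $|u|$, $|x_s(y,s')|$, $|\beta_s|$ are all at most $C$.
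\end{lemma}

\begin{proof}
Homogeneity is clear, and $k>-\infty$ by Proposition \ref{prop:nec}. Averaging \eqref{eq:enf} and \eqref{eq:plan} under the invariant law of $\alpha$ shows that $\lambda\cdot v$ is at most the average of $\lambda\cdot g$ under $\alpha$. This average is at most $h_F(\lambda)$, since an irreducible Markov decision problem has a pure stationary optimal policy.

Let $\lambda_0$ and $\lambda$ be unit vectors, and let $(u,\alpha,x,\beta)$ be a $\lambda_0$-plan. With $c:=|\lambda-\lambda_0|\max|x|$, the quadruple $(u-c\lambda,\alpha,x-c\lambda,\beta)$ is a $\lambda$-plan. Its value $\lambda\cdot u-c$ tends to $\lambda_0\cdot u$ as $\lambda\to\lambda_0$. This gives lower semicontinuity on the sphere, hence everywhere. The last claim follows by extracting a finite cover of the sphere.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\ell$ be a continuous score with $\ell<k$ on the unit sphere. There is $\eps>0$ such that, whenever $\|D_\delta\|\le\eps$, every $(\ell,D_\delta)$-admissible set is contained in $E(\delta,s)$ for all $s$.
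\end{proposition}

\begin{proof}
Take $\eta$ and $C$ from Lemma \ref{lem:score}. By \eqref{eq:box}, we may enlarge $C$ so that $C\mathbb B$ contains every $(\ell,D)$-admissible set, for every $D$. Fix an integer $T$ with $T\eta\ge2C+2$, and put $C_1:=3CT+1$ and $M:=C_1^2/2$. Let $D:=D_\delta$ satisfy $\|D\|\le1$, let $V$ be $(\ell,D)$-admissible, and define
\[
V^+:=V+MD\,\mathbb B.
\]
Let $w_0$ be a boundary point of $V^+$. Choose an outer normal $\mu$ at $w_0$ such that $\lambda:=D\mu$ is a unit vector. Then $w_0=v+MD\lambda$ with $v\in\partial h_V(\mu)$. Since $\ell$ is continuous, Lemma \ref{lem:conv}.$(ii)$ gives $\lambda\cdot v\le\ell(\lambda)$. So the $\lambda$-plan of Lemma \ref{lem:score} satisfies $\lambda\cdot(v-u)\le-\eta$.

Along any sequence of states and signals, define for $0\le n<T$
\[
w_{n+1}:=w_n+D\big(x_{s_n}(y_n,s_{n+1})+w_n-u\big).
\]
The triple $(w_n,\alpha_{s_n},x_{s_n}+w_n-u)$ is enforceable at $s_n$. Hence $w_n$ is generated at $s_n$ with continuation payoffs $w_{n+1}$. By induction, $|w_n-v|\le C_2\|D\|$ for $n\le T$, where $C_2$ depends only on $C$ and $T$. We also have $w_T=v+D(M\lambda+X)$, with
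\[
X:=\sum_{n<T}\big(x_{s_n}(y_n,s_{n+1})+v-u\big)+\sum_{n<T}(w_n-v).
\]
If $\|D\|\le\eps:=\min\{1,(TC_2)^{-1}\}$, then $|X|\le C_1$, and \eqref{eq:plan} gives
\[
\lambda\cdot X\le\beta_{s_T}-\beta_{s_0}-T\eta+1\le-1.
\]
Thus $|M\lambda+X|^2\le M^2-2M+C_1^2=M^2$, so that $w_T\in V^+$.

Let $Z_s$ be the convex hull of all the points $w_n$ obtained in this way with $n<T$ and $s_n=s$. It contains the boundary of $V^+$, hence $V^+$. The family $(Z_s)$ satisfies the hypothesis of (R2), and so $V\subset Z_s\subset E(\delta,s)$.
\end{proof}

\section{Separation of the tiers: the outer bound}\label{sec:outer}

The next result concerns an arbitrary score $k$, with no continuity assumption.

\begin{proposition}\label{prop:outer}
Let $(D^N)$ have profile $(R_1,\dots,R_m)$. Let $V^N$ be non-empty compact convex sets, with support functions $h_N$, which converge to $V$. Assume that, for all $\lambda$ and all $\theta>0$,
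\begin{equation}\label{eq:asy}
\limsup_{N\to\infty}\Delta^N_\theta(\lambda)\le k(\lambda),\quad\text{where }\Delta^N_\theta(\lambda):=\frac{\eps_1^N}\theta\Big[h_N\big((D^N)^{-1}\lambda\big)-h_N\Big((D^N)^{-1}\lambda-\frac\theta{\eps_1^N}\lambda\Big)\Big].
\end{equation}
Then the functions $k_j$ in \eqref{eq:rec} are real-valued, and $V\subset W_\infty$.
\end{proposition}

\begin{proof}
We argue by induction on $m$. Dividing $D^N$ and all the $\eps^N_j$ by $\eps_1^N$ does not change $\Delta^N_\theta$, so we assume that $\eps_1^N=1$. Let $J:=I_1$, $J':=I\setminus J$ and $R:=R_1$. Write $D^N={\rm diag}(A_N,B_N)$, with $A_N\to R$ and $B_N\to0$. Let $C$ be a common Lipschitz constant of the $h_N$.

\medskip
\noindent\emph{Step $1$.} Take $\lambda=(R\nu,0)$ in \eqref{eq:asy}. In the limit, the projection $V_J$ of $V$ on $\R^J$ satisfies \eqref{eq:dpp} for the pair $(k(\cdot,0),R)$. Hence $V_J\subset W_1$. This settles the case $m=1$.

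\medskip
\noindent\emph{Step $2$.} Let $m\ge2$. Fix $q\in\R^{J'}$ and $\kappa>0$. Put $\xi_N:=B_N^{-1}q$ and $\Theta_N:=\kappa/\eps_2^N\to\infty$, and define
\[
c_N:=\frac{h_N(0,\xi_N)-h_N(0,\xi_N-\Theta_Nq)}{\Theta_N},\qquad\phi_N(\nu):=h_N(\nu,\xi_N)-h_N(0,\xi_N).
\]
We have $|c_N|\le C|q|$. The function $\phi_N$ is convex, $C$-Lipschitz, zero at the origin, and bounded above by $h_N(\cdot,0)$. Along a subsequence, $c_N\to c:=\limsup c_N$ and $\phi_N\to\phi$ locally uniformly. Since $\phi\le h_{V_J}$, the subgradients of $\phi$ lie in $V_J\subset W_1$, by Lemma \ref{lem:conv}.$(iv)$.

Fix $\nu\in\R^J$ and $\theta>0$. Let $\nu_N:=A_N^{-1}R\nu$ and $\nu'_N:=\nu_N-\theta R\nu$. As soon as $\Theta_N\ge\theta$, convexity gives
\begin{align*}
\Delta^N_\theta(R\nu,q)&=\frac{\phi_N(\nu_N)-\phi_N(\nu'_N)}\theta+\frac{h_N(\nu'_N,\xi_N)-h_N(\nu'_N,\xi_N-\theta q)}\theta\\
&\ge\frac{\phi_N(\nu_N)-\phi_N(\nu'_N)}\theta+\frac{h_N(\nu'_N,\xi_N)-h_N(\nu'_N,\xi_N-\Theta_Nq)}{\Theta_N}\\
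&\ge\frac{\phi_N(\nu_N)-\phi_N(\nu'_N)}\theta+c_N-\frac{2C|\nu'_N|}{\Theta_N}.
\end{align*}
We pass to the limit using \eqref{eq:asy}, and then take the supremum over $\theta$. This yields \eqref{eq:corr}, so $\phi$ is a corrector at $q$ with value $c$. Therefore $k_2(q)\ge\limsup c_N\ge-C|q|$.

\medskip
\noindent\emph{Step $3$.} It follows that $k_2$ is a score. Moreover, $c_N$ is exactly the quantity $\Delta^N_\kappa(q)$ associated with the matrices $B_N$ and the projections of $V^N$ on $\R^{J'}$. These projections therefore satisfy \eqref{eq:asy} with $k_2$ in place of $k$. By induction, the projection of $V$ on $\R^{J'}$ is contained in $W_2\times\dots\times W_m$.
\end{proof}

\section{Separation of the tiers: the inner bound}\label{sec:inner}

In the three lemmas below, $k$ is a lower semicontinuous score on $\R^J\times\R^{J'}$, $R$ is a rate matrix on $\R^J$, and $W:=W(k(\cdot,0),R)$. We drop the subscript $R$ from $\mathbf L^\pm_R$. For subsets of $\R^J$, admissibility refers to $(k(\cdot,0),R)$. We assume that a strictly admissible set $U_0$ exists.

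\subsection{Strict correctors}

\begin{lemma}\label{lem:far}
Let $U$ be strictly admissible and $C\ge0$. There are $\sigma,r>0$ such that
\[
\Lp h_U(\nu)+C|q|+\sigma|\nu|\le k(R\nu,q),\quad\text{whenever }|\nu|\ge r|q|.
\]
\end{lemma}

\begin{proof}
The function $k(R\nu,q)-\Lp h_U(\nu)-C|q|$ is lower semicontinuous, and positive on the compact set $\{|\nu|=1,\ q=0\}$. It therefore exceeds some $\sigma>0$ on $\{|\nu|=1,\ |q|\le1/r\}$, for $r$ large. We conclude by homogeneity.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\eta>0$.
\begin{itemize}
\item[$(i)$] Some strictly admissible set $U$ satisfies $d_{\rm H}(U,W)\le\eta$.
\item[$(ii)$] Let $a\in\R^{J'}$ be a unit vector and $c<k^R(a)$. There are a set $U$ as in $(i)$, a convex function $\psi$ such that $\psi-h_U$ is constant outside a bounded set, and a neighbourhood $O$ of $a$ in the unit sphere, such that
\begin{equation}\label{eq:local}
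\Lp\psi(\nu)+c<k(R\nu,q),\quad\text{for all }\nu\in\R^J,\ q\in O.
\end{equation}
\item[$(iii)$] $k^R$ is a lower semicontinuous score.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step $1$.} Apply Lemma \ref{lem:far} to $U_0$. Since $k$ is bounded below on bounded sets, there are $\sigma>0$ and $c_0\in\R$ such that, for all $\nu$ and all unit vectors $q$,
\begin{equation}\label{eq:U0}
\Lp h_{U_0}(\nu)+\sigma|\nu|\le k(R\nu,0),\qquad\Lp h_{U_0}(\nu)+\sigma|\nu|+c_0\le k(R\nu,q).
\end{equation}
For $t\in(0,1)$, the function $h_t:=(1-t)h_W+th_{U_0}$ satisfies $\Lm h_t(\nu)\le k(R\nu,0)-t\sigma|\nu|$. It is $C$-Lipschitz, with $C:=\max_{u\in W}|u|$. Choose $\theta>0$ such that $\theta(C\|R\|^2+\|R\|)<t\sigma$, and define $U$ by
\[
h_U(\nu):=h_t(\nu-\theta R\nu)+\theta|\nu|.
\]
By Lemma \ref{lem:conv}.$(iii)$, $U$ is strictly admissible. It tends to $W$ as $t\to0$, which proves $(i)$.

\medskip
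\noindent\emph{Step $2$.} Let $\phi$ be a corrector at $a$ with value $c'>c$, normalised by $\phi(0)=0$. Then $\phi\le h_W$, and $\phi$ is $C$-Lipschitz. In Step 1, take $t$ so small that also $(1-t)c'+tc_0>c$. Put
\[
\phi_t:=(1-t)\phi+th_{U_0},\qquad\tilde\phi(\nu):=\phi_t(\nu-\theta R\nu).
\]
By \eqref{eq:corr}, \eqref{eq:U0} and Lemma \ref{lem:conv}.$(iii)$, we have for all $\nu$
\begin{equation}\label{eq:tilde}
\Lp\tilde\phi(\nu)+c<k(R\nu,a),\qquad\tilde\phi(\nu)\le h_U(\nu)-\theta|\nu|.
\end{equation}

\noindent\emph{Step $3$.} By Lemma \ref{lem:far}, there is $r>0$ such that
\begin{equation}\label{eq:farU}
\Lp h_U(\nu)+c<k(R\nu,q),\quad\text{for }|\nu|\ge r,\ |q|=1.
\end{equation}
Choose $M>\max_{|\nu|\le r}(h_U-\tilde\phi)(\nu)$, and let $\psi:=\max\{\tilde\phi,h_U-M\}$. The second function does not attain the maximum when $|\nu|\le r$, and the first does not when $|\nu|>M/\theta$. By \eqref{eq:tilde}, \eqref{eq:farU} and Lemma \ref{lem:conv}.$(i)$, the inequality in \eqref{eq:local} holds for all $\nu$ when $q=a$. It holds for all unit vectors $q$ when $|\nu|>r':=\max\{r,M/\theta\}$. By semicontinuity, the set of pairs $(\nu,q)$ where it holds is open. As $\{|\nu|\le r'\}$ is compact, we obtain $(ii)$.

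\medskip
\noindent\emph{Step $4$.} By \eqref{eq:U0}, $h_{U_0}$ is a corrector with value $c_0$ at every unit vector, so $k^R$ is finite. Since $\psi\le h_U$, the subgradients of $\psi$ lie in $U\subset W$. Thus \eqref{eq:local} gives $k^R\ge c$ on $O$. As $a$ and $c<k^R(a)$ are arbitrary, $(iii)$ follows.
\end{proof}

\subsection{Gluing the correctors}

The correctors at different $q$ are unrelated. We now combine finitely many of them into one support function, by adding large linear terms in $q$ which select a suitable corrector in each direction.

\begin{lemma}\label{lem:glue}
Let $\eta>0$, and let $\ell'$ be a continuous score on $\R^{J'}$ with $\ell'<k^R$ on the unit sphere. There is a compact convex set $K\subset\R^J\times\R^{J'}$ whose projection on $\R^J$ is within distance $\eta$ of $W$, and whose support function $\Phi$ satisfies
\begin{equation}\label{eq:glue}
\Lp\big[\Phi(\cdot,q)\big](\nu)+\ell'(q)<k(R\nu,q),\quad\text{for all }(\nu,q)\ne0.
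\end{equation}
\end{lemma}

\begin{proof}
\emph{Step $1$.} Apply Lemma \ref{lem:local}.$(ii)$ at each unit vector $a$, with some $c\in(\ell'(a),k^R(a))$, and shrink $O$ so that $\ell'<c$ on it. By compactness, we obtain finitely many triples $(U_l,\psi_l,O_l)$, where the open sets $O_l$ cover the sphere and
\begin{equation}\label{eq:piece}
\Lp\psi_l(\nu)+\ell'(q)<k(R\nu,q)
\end{equation}
holds for all $\nu$ and all $q\in O_l$. By Lemma \ref{lem:far}, there is $r$ such that \eqref{eq:piece} also holds for every $l$ and every unit vector $q$ when $|\nu|\ge r$.

Choose $\rho>0$ such that, for each unit vector $e$, the cap $\{q:|q|=1,\ |q-e|\le\rho\}$ is contained in some $O_{l(e)}$. Let $\mathcal N$ be a finite $\rho/2$-net of the sphere.

\medskip
\noindent\emph{Step $2$.} Let $C_0$ bound all the functions $|\psi_l-h_{U_l}|$. The convex conjugate $\psi_l^*$ is infinite outside $U_l$, and $|\psi_l^*|\le C_0$ on $U_l$. Hence
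\[
\Psi_l(\nu,q):=\sup_{u\in U_l}\big\{\nu\cdot u+\big(C_0-\psi_l^*(u)\big)|q|\big\}
\]
is finite, convex and positively homogeneous. It satisfies $\Psi_l(\cdot,0)=h_{U_l}$, and $\Psi_l(\cdot,q)=\psi_l+C_0$ when $|q|=1$. For $M>0$, the function
\[
\Phi(\nu,q):=\max_{e\in\mathcal N}\big\{\Psi_{l(e)}(\nu,q)+Me\cdot q\big\}
\]
is therefore the support function of a compact convex set $K$. The projection of $K$ on $\R^J$ is the convex hull of the sets $U_{l(e)}$, so it is within distance $\eta$ of $W$.

\medskip
\noindent\emph{Step $3$.} By Lemma \ref{lem:conv}.$(i)$, it suffices to check \eqref{eq:glue} for each term which attains the maximum defining $\Phi$. For $q=0$, this is the strict admissibility of the $U_l$. Otherwise we may assume that $|q|=1$, and the case $|\nu|\ge r$ was settled in Step 1.

Let $|\nu|<r$, let $e$ attain the maximum, and take $e'\in\mathcal N$ with $|e'-q|\le\rho/2$. Let $C_1$ bound all the $|\psi_l|$ on $r\mathbb B$. Then $M(e'-e)\cdot q\le2C_1$. Since $e\cdot q=1-|e-q|^2/2$, and similarly for $e'$, we get
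\[
|e-q|^2\le\frac{\rho^2}4+\frac{4C_1}M.
\]
For $M$ large enough, the right-hand side is at most $\rho^2$. Then $q\in O_{l(e)}$, and \eqref{eq:piece} applies.
\end{proof}

\subsection{Construction of admissible sets}

\begin{proposition}\label{prop:inner}
Let $k$ be a lower semicontinuous score, let $(D^N)$ have a regular profile, and let $\eta>0$. There are a continuous score $\ell$ with $\ell<k$ on the unit sphere, and sets $V^N$ which are $(\ell,D^N)$-admissible for large $N$, such that $V^N$ converges to a set within distance $m\eta$ of $W_\infty$.
\end{proposition}

\begin{proof}
We argue by induction on $m$, with the normalisation and the notation $J,J',R,A_N,B_N$ of the proof of Proposition \ref{prop:outer}.

If $m\ge2$, then $k_2$ is a lower semicontinuous score by Lemma \ref{lem:local}.$(iii)$. The induction hypothesis provides a score $\ell'$, and $(\ell',B_N)$-admissible sets $\tilde V^N$ whose limit is within distance $(m-1)\eta$ of $W_2\times\dots\times W_m$. We then take $K$ and $\Phi$ from Lemma \ref{lem:glue}. If $m=1$, we take for $K$ the set $U$ of Lemma \ref{lem:local}.$(i)$, and omit everything relating to $J'$. In both cases, the score
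\[
H(p,q):=\Lp\big[\Phi(\cdot,q)\big](R^{-1}p)+\ell'(q)
\]
is upper semicontinuous, and $H<k$ on the unit sphere.

On the sphere, $k$ is the pointwise limit of a strictly increasing sequence of continuous functions $\ell_n$. The open sets $\{H<\ell_n\}$ increase and cover the sphere, so one of them is the whole sphere. We thus obtain a continuous score $\ell$ and $\sigma>0$ such that $H+\sigma\le\ell<k$ on the sphere. Define
\[
V^N:=\big(\{0\}\times\tilde V^N\big)+P_NK,\qquad P_N:={\rm diag}(R^{-1}A_N,B_N).
\]
Since $P_N\to{\rm diag}({\rm Id},0)$, the sets $V^N$ converge to the product of the projection of $K$ on $\R^J$ and of $\lim\tilde V^N$. This product is within distance $m\eta$ of $W_\infty$.

It remains to check admissibility. Fix $\mu$ and put $(p,q):=D^N\mu$, so that $P_N\mu=(R^{-1}p,q)$. Choose $\tilde v\in\partial h_{\tilde V^N}(\mu_{J'})$ with $q\cdot\tilde v\le\ell'(q)$, and choose $(u,z)\in\partial\Phi(R^{-1}p,q)$. Then
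\[
v:=(R^{-1}A_Nu,\ \tilde v+B_Nz)\in\partial h_{V^N}(\mu),
\]
and $u$ is a subgradient of $\Phi(\cdot,q)$ at $R^{-1}p$. Hence $p\cdot u+q\cdot\tilde v\le H(p,q)$. With $C$ bounding the norms of the points of $K$, we obtain
\[
(p,q)\cdot v\le H(p,q)+C\big(\|R^{-1}A_N-{\rm Id}\|+\|B_N\|\big)|(p,q)|.
\]
The right-hand side is at most $\ell(p,q)$ for all $N$ beyond a threshold which does not depend on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
$(i)$ The sets $E(\delta^N,s)$ are uniformly bounded, so every subsequence has a convergent subsequence. Apply Proposition \ref{prop:nec} with $\Theta=\theta/\eps_1^N$. Since $\eps_1^N\to0$ and $\|D_{\delta^N}\|\to0$, condition \eqref{eq:asy} holds, and Proposition \ref{prop:outer} gives the claim.

\medskip
\noindent$(ii)$ By Lemma \ref{lem:score}, Proposition \ref{prop:inner} applies to $k$. By Proposition \ref{prop:suff}, the resulting sets $V^N$ are contained in $E(\delta^N,s)$ for large $N$. So every limit point of $E(\delta^N,s)$ contains a set within distance $m\eta$ of $W_\infty$. As $\eta$ is arbitrary, $(i)$ shows that this limit point is $W_\infty$.

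\medskip
\noindent$(iii)$ If $v$ is interior to $Q$, then $k(\lambda)\ge\lambda\cdot v+\rho|\lambda|$ for some $\rho>0$. Hence $\{v_{I_1}\}$ is strictly $(k(\cdot,0),R_1)$-admissible. The linear corrector $\nu\mapsto\nu\cdot v_{I_1}$ gives $k_2(q)\ge q\cdot v_{I\setminus I_1}+\rho|q|$. By induction, every profile is regular.

Next, let $(\delta^N)$ have a profile. The sets $W(k,D_{\delta^N})$ are uniformly bounded by \eqref{eq:box}, satisfy \eqref{eq:asy} by \eqref{eq:dpp}, and contain the sets $V^N$ of Proposition \ref{prop:inner}. As in $(ii)$, they converge to $W_\infty$. Thus $d_{\rm H}(E(\delta^N,s),W(k,D_{\delta^N}))\to0$. Since every sequence has a subsequence with a profile, the claim follows.
\end{proof}

\section{Proof of the folk theorem}\label{sec:folk}

For $J\subset I$ and a non-empty compact convex set $G\subset\R^J$, we define the score
\[
k_G(\lambda):=\begin{cases}\min\{h_G(\lambda),\lambda\cdot\vm_J\},&\text{if $\lambda$ is a negative multiple of some $e_i$},\\h_G(\lambda),&\text{otherwise}.\end{cases}
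\]
We show that the score of the game has this form, and that the form is preserved when a tier is eliminated. The first lemma follows the arguments of \cite{FLM,FL,HSTV}.

\begin{lemma}\label{lem:kF}
Under Assumption {\rm\ref{ass:rank}}, we have $k=k_F$.
\end{lemma}

\begin{proof}
We know that $k\le h_F$. In a $(-e_i)$-plan, \eqref{eq:enf} and \eqref{eq:plan} give
\[
v_i\ge g_i(s,a_i,\alpha_{s,-i})+\beta_s-\E_{s,a_i,\alpha_{s,-i}}[\beta_{s'}],\quad\text{for all }s,a_i.
\]
Averaging along a best reply of player $i$ gives $v_i\ge\vm_i$. Hence $k\le k_F$.

Conversely, fix $\lambda\ne0$. Let $\alpha:=\alpha^i$ if $\lambda$ is a negative multiple of $e_i$. Otherwise, let $\alpha$ be a pure stationary profile which maximises the average of $\lambda\cdot g$. Let $v$ be the average payoff of $\alpha$. By irreducibility, there are $b_s\in\R^I$ such that $v+b_s=g(s,\alpha_s)+\E_{s,\alpha_s}[b_{s'}]$. Put $x^0_s(y,s'):=b_{s'}-b_s$. In state $s$, adding a function $f_j$ to $x^0_{s,j}$ gives equality in \eqref{eq:enf} for all actions of player $j$, provided that
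\begin{equation}\label{eq:indiff}
\E_{s,a_j,\alpha_{s,-j}}[f_j]=v_j-g_j(s,a_j,\alpha_{s,-j})-\E_{s,a_j,\alpha_{s,-j}}[x^0_{s,j}],\quad\text{for all }a_j\in A_j.
\end{equation}

If $\lambda$ is a multiple of $e_i$, player $i$ plays a best reply in $\alpha$. The optimality equation of his irreducible decision problem is then \eqref{eq:enf}, with $x_i=x^0_{s,i}$. For $j\ne i$, Assumption \ref{ass:rank} allows us to solve \eqref{eq:indiff}.

If $\lambda$ has at least two non-zero coordinates, choose for each $j$ some $j'\ne j$ with $\lambda_{j'}\ne0$. The right-hand side of \eqref{eq:indiff} vanishes at $a_j=\alpha_{s,j}$. So Assumption \ref{ass:rank}.$(i)$ provides a solution $f_j$ which has mean zero under every unilateral action of $j'$. We add $f_j$ to coordinate $j$, and $-\lambda_jf_j/\lambda_{j'}$ to coordinate $j'$. The latter does not affect \eqref{eq:enf} for player $j'$.

In both cases we obtain enforceable triples $(v,\alpha_s,x_s)$ with $\lambda\cdot x_s=\lambda\cdot x_s^0$. With $\beta_s:=\lambda\cdot b_s$, they form a $\lambda$-plan, and so $k(\lambda)\ge\lambda\cdot v\ge k_F(\lambda)$.
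\end{proof}

\begin{lemma}\label{lem:elim}
Let $G\subset\R^J\times\R^{J'}$ be compact and convex. Let $G'$ be the projection on $\R^{J'}$ of $\{v\in G:v_J\ge\vm_J\}$, and assume that $G'\ne\emptyset$. Then $(k_G)^R=k_{G'}$ for every rate matrix $R$ on $\R^J$.
\end{lemma}

\begin{proof}
Fix $q\ne0$, and let $v\in G$ maximise $q\cdot v_{J'}$ subject to $v_J\ge\vm_J$. The set $\{v_J\}$ is $(k_G(\cdot,0),R)$-admissible. For $p\ne0$, we have $k_G(p,q)=h_G(p,q)\ge p\cdot v_J+k_{G'}(q)$. We also have $k_G(0,q)\ge k_{G'}(q)$. So $\nu\mapsto\nu\cdot v_J$ is a corrector at $q$ with value $k_{G'}(q)$.

Conversely, let $\phi$ be a corrector at $q$ with value $c$. By \eqref{eq:box}, its subgradients are at least $\vm_J$. Thus \eqref{eq:corr} gives $p\cdot\vm_J+c\le h_G(p,q)$ for all $p\ge0$. By the minimax theorem,
\[
c\le\inf_{p\ge0}\max_{v\in G}\big\{q\cdot v_{J'}+p\cdot(v_J-\vm_J)\big\}=h_{G'}(q).
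\]
Since also $c\le k_G(0,q)$, we conclude that $c\le k_{G'}(q)$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
We have $W(k_G,R)=\Lambda(G,R)$. If this set has non-empty interior, then some set is strictly $(k_G,R)$-admissible.
\end{lemma}

\begin{proof}
Write $W:=W(k_G,R)$, $\Lambda:=\Lambda(G,R)$ and $\vm:=\vm_J$.

\medskip
\noindent\emph{Step $1$.} The set $\Lambda$ is convex, and it is compact by weak compactness of the set of paths $\gamma$. Suppose that it is non-empty. Since $v(t)\in\Lambda$ along each path in its definition,
\[
h_\Lambda(\mu)\le\int_0^th_G(R\,{\rm e}^{-R\tau}\mu)\,{\rm d}\tau+h_\Lambda({\rm e}^{-Rt}\mu).
\]
Letting $t\to0$ gives $\Lm_Rh_\Lambda(\mu)\le h_G(R\mu)$. As $\Lambda\subset\{v\ge\vm\}$, the set $\Lambda$ is admissible, and $\Lambda\subset W$.

\medskip
\noindent\emph{Step $2$.} Suppose that $W\ne\emptyset$. By \eqref{eq:box}, $W\subset\{v\ge\vm\}$. By Lemma \ref{lem:conv}.$(ii)$, $\Lp_Rh_W\le h_G(R\,\cdot)$. So, for every $v\in W$ and every outer normal $\mu$ at $v$, some $\gamma\in G$ satisfies $\mu\cdot R(v-\gamma)\le0$. By separation, $R(v-G)$ meets the tangent cone to $W$ at $v$.

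We now use the viability theorem \cite[Chapter 4]{AC}: if an upper semicontinuous map with compact convex values meets the tangent cone at each point of a compact convex set, then the associated differential inclusion has, from each point of the set, a solution which stays in the set for all times. We obtain a solution of $\dot v\in R(v-G)$ in $W$ from any initial point of $W$. Being bounded, it has the integral form in the definition of $\Lambda$, with $\gamma:=v-R^{-1}\dot v$. Hence $W\subset\Lambda$.

\medskip
\noindent\emph{Step $3$.} Let $\Lambda$ have non-empty interior. We claim that some $\bar\gamma\in G$ exceeds $\vm$ strictly in every coordinate. Otherwise, there is a non-zero $\pi\ge0$ with $\pi\cdot(\gamma-\vm)\le0$ on $G$. Along a path starting from an interior point of $\Lambda$, the function $f(t):=\pi\cdot R^{-1}(v(t)-\vm)$ satisfies $f(0)>0$ and
\[
\dot f=\pi\cdot(v-\gamma)\ge\pi\cdot(v-\vm)\ge\min_iR_{ii}\;f.
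\]
This is impossible, as $f$ is bounded.

We may take $\bar\gamma$ in the relative interior of $G$. Let $P$ be the orthogonal projection on the span of $G-\bar\gamma$. Then $h_G(\lambda)\ge\lambda\cdot\bar\gamma+\rho|P\lambda|$ for all small $\rho>0$. Define
\[
\mathfrak n(\mu):=\int_0^\infty{\rm e}^{-t}\big|PR\,{\rm e}^{-Rt}\mu\big|\,{\rm d}t.
\]
If $\mathfrak n(\mu)=0$, then $\mu\cdot v=\mu\cdot\bar\gamma$ on $\Lambda$, which forces $\mu=0$. So $\mathfrak n$ is a norm. Differentiating $t\mapsto\mathfrak n({\rm e}^{-Rt}\mu)$ at $0$ and using Lemma \ref{lem:conv}.$(ii)$, we get $\Lp_R\mathfrak n(\mu)\le|PR\mu|-\mathfrak n(\mu)$.

Let $U$ have support function $\mu\cdot\bar\gamma+\rho\,\mathfrak n(\mu)$. Then $\Lp_Rh_U(\mu)<h_G(R\mu)$ for $\mu\ne0$. For small $\rho$, all points of $U$ exceed $\vm$ strictly in every coordinate. Hence $U$ is strictly admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:folk}]
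Let $F_j$ be the projection on $\R^{I_j\cup\dots\cup I_m}$ of the set displayed in the theorem. It is non-empty, because $\Lambda(G_j,R_j)$ is. Lemmas \ref{lem:kF} and \ref{lem:elim} give $k_j=k_{F_j}$ by induction, so that $k_j(\cdot,0)=k_{G_j}$. By Lemma \ref{lem:Lambda}, $W_j=\Lambda(G_j,R_j)$ and the profile is regular. Theorem \ref{th:main}.$(ii)$ completes the proof.
\end{proof}

\appendix
\section{Facts on convex functions}\label{app}

\begin{lemma}\label{lem:conv}
Let $D$ be a rate matrix and $\phi$ a finite convex function.
\begin{itemize}
\item[$(i)$] The operators $\mathbf L^\pm_D$ are additive and positively homogeneous in $\phi$. If $\phi$ is the maximum of finitely many convex functions $\phi_l$, then $\Lp_D\phi(\mu)$ is the largest $\Lp_D\phi_l(\mu)$ among the $l$ with $\phi_l(\mu)=\phi(\mu)$. If $\Phi$ is finite and jointly convex, then $(\mu,q)\mapsto\Lp_D[\Phi(\cdot,q)](\mu)$ is upper semicontinuous.
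\item[$(ii)$] If $\Lm_D\phi\le f$ with $f$ continuous, then $\Lp_D\phi\le f$.
\item[$(iii)$] If $\phi$ is $C$-Lipschitz and $\theta>0$, then $\tilde\phi(\mu):=\phi(\mu-\theta D\mu)$ satisfies $\Lp_D\tilde\phi(\mu)\le\Lm_D\phi(\mu)+\theta C\|D\|^2|\mu|$.
\item[$(iv)$] If $\phi\le h_U$, then all subgradients of $\phi$ lie in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ These are standard properties of directional derivatives, see \cite[Sections 23 and 24]{Ro}, since $\Lp_D\phi(\mu)=\phi'(\mu;D\mu)$ and $\Lm_D\phi(\mu)=-\phi'(\mu;-D\mu)$.

\medskip
\noindent$(ii)$ Let $v\in\partial\phi(\mu)$ and $\mu_t:=\mu+tD\mu$ for $t>0$. Choose $v_t\in\partial\phi(\mu_t)$ with $D\mu_t\cdot v_t\le f(\mu_t)$. By monotonicity of $\partial\phi$,
\[
D\mu\cdot v\le D\mu\cdot v_t\le f(\mu_t)-tD^2\mu\cdot v_t.
\]
The vectors $v_t$ stay bounded as $t\to0$, and the claim follows.

\medskip
\noindent$(iii)$ The subgradients of $\tilde\phi$ at $\mu$ are the vectors $({\rm Id}-\theta D)u$ with $u\in\partial\phi(\mu-\theta D\mu)$. For such $u$, we have $|u|\le C$ and $\theta D\mu\cdot u\le\phi(\mu)-\phi(\mu-\theta D\mu)$. We conclude by \eqref{eq:quot}.

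\medskip
\noindent$(iv)$ If $u\in\partial\phi(\mu)$, then $\phi(\mu)+u\cdot(t\nu-\mu)\le th_U(\nu)$ for all $\nu$ and all $t>0$. Letting $t\to\infty$ gives $u\cdot\nu\le h_U(\nu)$, so $u\in U$.
\end{proof}

\end{document}
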